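# Perturbation fronts in deterministic spatiotemporal chaos: a proof of Kardar-Parisi-Zhang statistics for general initial perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that the logarithm of an infinitesimal perturbation in spatiotemporal chaos (STC) obeys the limit laws of the Kardar-Parisi-Zhang (KPZ) class, and that the initial perturbation selects the law. Here we prove a statement of this kind for deterministic coupled map lattices with fixed parameters. The lattices have nearest-neighbor diffusive coupling modulo one and measure-preserving expanding maps, either smooth and nonlinear or piecewise linear with slopes of both signs. Near the front of the light cone, the perturbation interface converges to the KPZ fixed point for a general class of initial perturbations. The convergence holds jointly at several positions and times, and for several perturbations of one trajectory. All scaling parameters are explicit. The two Tracy-Widom laws and the Baik-Rains law follow as special cases. The same limit holds in the laboratory frame for tent maps with weak one-way coupling. The proof shows that neighboring light rays supply asymptotically independent noise, and that cancellations between paths of opposite sign are negligible.

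> The connection between growing perturbations in chaotic lattices and growing random interfaces has rested on approximate equations and numerical evidence. This paper gives a family of deterministic lattices for which the connection is a theorem. The only randomness is the choice of the initial state. A perturbation that travels almost at the maximal speed crosses few light rays and stays long on each, and this makes its statistics computable. The result identifies the joint law of the perturbation interface and its dependence on the initial profile. It does not cover the logistic lattice, or rays of fixed velocity inside the light cone.

## I. Introduction

In a large chaotic system, an infinitesimal perturbation $\delta u(x,t)$ grows at a rate that fluctuates in space and time. Pikovsky, Kurths, and Politi [1] found that these fluctuations are universal: the perturbation interface $h(x,t)=\log|\delta u(x,t)|$ has the exponents of the KPZ class [2]. For this class one expects
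$$h\simeq v_\infty t+(\Gamma t)^{1/3}\chi ,\qquad \xi=\frac2A(\Gamma t)^{2/3},\tag{1}$$
where $\xi$ is the correlation length and $v_\infty,\Gamma,A$ depend on the system.

Fukai and Takeuchi [3] went beyond the exponents by simulating the logistic coupled map lattice (CML). For uniform, point, and pseudo-stationary (Brownian) initial perturbations, they observed that $\chi$ follows the GOE Tracy-Widom, GUE Tracy-Widom, and Baik-Rains laws, respectively. As in their work, we write these variables as $\chi_1=2^{-2/3}\chi_{\rm GOE}$, $\chi_2$, and $\chi_0$. They fitted $v_\infty,\Gamma,A$ to data, and conjectured that general initial perturbations obey the KPZ variational formula.

For stochastic models, that formula is now well understood. The limiting interface is the KPZ fixed point [4], and it is driven by the directed landscape $\mathcal L(Y,s;X,\tau)$, the scaling limit of Brownian last passage percolation [5,6]. Bodineau and Martin [7] and Baik and Suidan [8] transferred the Tracy-Widom limit from the Brownian model to last passage percolation with independent weights in thin rectangles. Auffinger, Baik, and Corwin [9] did so for directed polymers with independent positive weights. McKeown and Zhang [10] obtained the full landscape for last passage percolation in the same geometry. Preprints of 2026 announce universality for models with general independent weights in bulk directions as well (see, e.g., [11]); we do not use them.

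Chaotic perturbations differ from these models in two ways. Their multipliers are generated by the dynamics, so independence cannot be assumed. The multipliers may also change sign, so paths interfere. Sums over signed paths are believed to remain in the KPZ class, on numerical and replica grounds [12]. To our knowledge, no KPZ limit law has been proved for the tangent dynamics of a CML with fixed parameters.

Can a fixed deterministic lattice be shown to produce these laws? Does the variational formula hold, even when signs fluctuate? In this article we answer both questions affirmatively for the perturbation front of two classes of CMLs. Complete proofs are given in the Supplemental Texts.

## II. Method

We take the CML of [3], with $x\in\mathbb Z$ and with the update read modulo one:
$$u(x,t+1)=(1-\epsilon)f(u(x,t))+\frac\epsilon2\big[f(u(x-1,t))+f(u(x+1,t))\big]\pmod 1 .\tag{2}$$
Here $u\in[0,1)$, $f$ is real valued, and $0<\epsilon<1$. Lattices of this form with Bernoulli maps were studied in [13]. Put
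$$g=\epsilon f/2,\qquad m=2(1-\epsilon)/\epsilon .$$
The coupling $\epsilon$ is arbitrary and fixed, and $g$ belongs to one of two classes.

- **(L)** The interval $[0,1)$ is divided into finitely many intervals, not all of the same length. On each, $g$ is affine with slope $\pm1/(\text{length})$. The signs are arbitrary.
- **(N)** The map $g$ is the lift of a $C^2$ circle map that preserves Lebesgue measure, and $g'>1$ is not constant.

Class (L) contains the skew tent maps. Class (N) contains analytic maps, such as $z\mapsto z(z-r)/(1-rz)$ with $z=e^{2\pi iu}$ and $0<r<1$. In both classes $|g'|>1$, and we define
$$\lambda=\int_0^1\log|g'|\,du,\qquad \sigma^2=\int_0^1(\log|g'|-\lambda)^2\,du>0 .$$

The initial values $u(x,0)$ are independent and uniform. This ensemble is invariant (Lemma 1), so no transient needs to be discarded.

Label the right-moving light rays by $k=x-t$, and set
$$v_k(t)=u(k+t,t),\qquad a_k(t)=g'(v_k(t)),\qquad z_k(t)=\delta u(k+t,t).$$
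The linearization of Eq. (2) is then
$$z_k(t+1)=a_k(t)z_k(t)+b_k(t),\qquad b_k=m\,a_{k+1}z_{k+1}+a_{k+2}z_{k+2}.\tag{3}$$
Each ray is driven only by the rays ahead of it.

We observe the perturbation at times of order $T$, about $n$ sites behind the front. Here $n$ is an integer, and
$$n\to\infty,\qquad n\le T^\alpha\ \text{ for some fixed }\ \alpha<\begin{cases}3/7&\text{in class (L)},\\ 3/14&\text{in class (N)}.\end{cases}\tag{4}$$
With $\mu=\sigma\sqrt{T/n}$, the parameters of Eq. (1) turn out to be
$$v_\infty=\lambda+\frac{\sigma^2}{\mu},\qquad \Gamma=\sigma^2\mu,\qquad A=\mu^2 .\tag{5}$$
The units of height and length are therefore
$$\Delta=(\Gamma T)^{1/3}=\mu n^{1/3},\qquad \xi=2n^{2/3}.$$

The interface has slope $-\mu$ in this region, as is usual in the analysis of moving perturbations [14]. We remove the slope and the mean growth by setting
$$H(x,t)=h(x,t)+\mu(x-t)-v_\infty t .$$
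For $\tau>0$, $X\in\mathbb R$, and $t=\lfloor\tau T\rfloor$, the rescaled height and the rescaled initial profile are
$$q_T(X,\tau)=\frac{H\big(t-\lfloor\tau n\rfloor+\lfloor\xi X\rfloor,\;t\big)}{\Delta},\qquad q_T^0(Y)=\frac{H(\xi Y,0)}{\Delta},\tag{6}$$
where $Y\in\xi^{-1}\mathbb Z$ and $\log0=-\infty$.

## III. General initial perturbations

The initial perturbation may depend on $T$, but not on the trajectory. In class (L) its signs are arbitrary. In class (N) we take it nonnegative. We assume the following.

- **(I1)** $q_T^0(Y)\le C(1+|Y|)$, with $C$ independent of $T$.
- **(I2)** There is an upper semicontinuous function $q^0:\mathbb R\to[-\infty,\infty)$, not identically $-\infty$, such that for each $Y$:
  - every sequence $Y_T\to Y$ satisfies $\limsup q^0_T(Y_T)\le q^0(Y)$;
  - some sequence $Y_T\to Y$ satisfies $q_T^0(Y_T)\to q^0(Y)$.

Condition (I2) is the usual notion of convergence for initial data of the KPZ fixed point. It allows continuous profiles as well as isolated points.

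**Theorem 1.** *Fix a lattice (2) of class (L) or (N). Under (4), (I1), and (I2),*
$$q_T(X,\tau)\ \xrightarrow{\ d\ }\ q(X,\tau):=\sup_{Y\in\mathbb R}\big\{q^0(Y)+\mathcal L(Y,0;X,\tau)\big\}.\tag{7}$$
*The convergence holds jointly for any finite set of points $(X,\tau)$. It also holds jointly for any finite set of initial perturbations of the same trajectory, with one common landscape $\mathcal L$.*

By conditioning, the theorem extends to random initial perturbations that are independent of the trajectory and satisfy (I1) and (I2) almost surely.

The proof compares Eq. (3) with Brownian last passage percolation. This strategy comes from [7–9], and so do the thresholds $3/7$ and $3/14$. Two further results are needed for a chaotic system.

First, the sums of $\log|a_k(t)|-\lambda$ along different rays are close to *independent* Brownian motions (Lemma 2). This holds although adjacent rays are strongly coupled. The rays ahead only rotate the circle on which $v_k$ moves, so they do not change the distribution of $v_k(t)$.

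Second, interference costs at most a constant factor each time the perturbation passes to a new ray through a time window of polylogarithmic length (Lemma 3). In class (L) the multipliers are discrete and exact cancellations can occur, so no argument based on a density is available. We use exchanges of neighboring multipliers, each of which changes exactly one term in the solution of Eq. (3).

## IV. Point, exponential, and pseudo-stationary initial perturbations

The three KPZ subclasses follow from Eq. (7) and the known variational identities [5,15]
$$\mathcal L(0,0;0,1)\overset d=\chi_2,\qquad \sup_Y\mathcal L(Y,0;0,1)\overset d=\chi_1,\qquad \sup_Y\{\sqrt2B(Y)+\mathcal L(Y,0;0,1)\}\overset d=\chi_0 ,$$
where $B$ is an independent two-sided standard Brownian motion. In this section $T$ is an integer.

For the point perturbation $\delta u(x,0)=\delta_{x,0}$, we have $q^0(0)=0$ and $q^0=-\infty$ elsewhere. Hence
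$$\frac{\log|\delta u(T-n,T)|-\lambda T-2\sigma\sqrt{nT}}{\sigma\,T^{1/2}n^{-1/6}}\ \xrightarrow{\ d\ }\ \chi_2 .\tag{8}$$
Neither the lattice nor the initial perturbation depends on $T$ here. The spatial profile $q(X,1)+X^2$ is the Airy$_2$ process.

The flat geometry corresponds to the exponential perturbation $\delta u(x,0)=e^{-\mu x}$, for which $q^0=0$. The law of $h(x,t)+\mu x$ does not depend on $x$, so the result can be read at the origin:
$$\frac{h(0,T)-(\lambda+\mu+\sigma^2/\mu)T}{(\sigma^2\mu T)^{1/3}}\ \xrightarrow{\ d\ }\ \chi_1 .\tag{9}$$

For the pseudo-stationary perturbation $\delta u(x,0)=\exp[-\mu x+\sqrt A\,B(x)]$, Brownian scaling gives $q_T^0\overset d=\sqrt2B$ on the grid. Thus $q_T(0,1)\to\chi_0$ in distribution. The Baik-Rains law arises although the initial profile is drawn independently of the trajectory, as observed in [3].

The joint convergence also describes the difference between two interfaces. Take two point perturbations of one trajectory, with $q^0$ equal to zero at $Y_1$ and at $Y_2>Y_1$, respectively. The difference of their rescaled heights converges, in finite-dimensional distributions, to
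$$\mathcal L(Y_2,0;X,1)-\mathcal L(Y_1,0;X,1).$$
This function of $X$ is nondecreasing, and it is locally constant outside a set of Hausdorff dimension $1/2$ [16]. It is an infinite-volume counterpart of the plateaus that [3] found during the approach to the Lyapunov vector.

## V. Uniform initial perturbations at weak one-way coupling

Weak coupling can replace the steep slope. Consider the one-way lattice on $[0,1]$, with no reduction modulo one:
$$u(x,t+1)=(1-\epsilon)f(u(x,t))+\epsilon f(u(x+1,t)).\tag{10}$$
Here $f$ itself is of class (L) and takes values in $[0,1]$. The constants $\lambda$ and $\sigma$ are computed from $f$, and the $u(x,0)$ are again independent and uniform.

**Theorem 2.** *Let $\epsilon\to0$, $\mu=\log[(1-\epsilon)/\epsilon]$, and $T=n\mu^2/\sigma^2$, and assume (4) with $\alpha<3/7$. Define $v_\infty,\Delta,\xi$ as before, and set*
$$q_T(X,\tau)=\frac{h(-\lfloor\tau n\rfloor+\lfloor\xi X\rfloor,\,t)-v_\infty t}{\Delta},\quad t=\lfloor\tau T\rfloor,\qquad q^0_T(Y)=\frac{h(\xi Y,0)}{\Delta}.$$
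*Under (I1) and (I2), the conclusion of Theorem 1 holds.*

The uniform, point, and pseudo-stationary perturbations of [3] thus give $\chi_1,\chi_2,\chi_0$ without any tilt. The time window is $\mu^2\ll T\le\mu^{7/2-\delta}$, for any $\delta>0$. In this window the growth rate exceeds $\lambda$ by $\sigma^2/|\log\epsilon|$ to leading order, which is the familiar logarithmic form of coupling sensitivity [17].

## VI. Summary and discussion

We have proved that the perturbation front of a fixed deterministic CML converges to the KPZ fixed point. For these lattices, the theorem establishes the three laws found numerically in [3] and the variational formula conjectured there. It also gives the joint law at several times and for several perturbations, with the explicit parameters (5).

The result has definite limits. In Theorem 1 the observation velocity $1-n/T$ tends to the maximal velocity, and the slope $\mu$ diverges. In Theorem 2 the coupling tends to zero. We have not proved the statement of [3] for a uniform perturbation at fixed coupling, nor treated the relaxation in a finite system. The logistic map is also outside our classes.

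Preservation of Lebesgue measure is what makes the rays asymptotically independent. For a general local map, we expect correlated Brownian motions instead. Extending the theorem to that case, and to nonlinear maps with slopes of both signs, are natural next steps.

---

## Supplemental Text A: On the multipliers

Throughout the proofs, we fix finitely many observation points and initial perturbations. Let $T'=\lceil\tau_*T\rceil$, where $\tau_*\ge1$ exceeds all observation times $\tau$. Constants $C,c>0$ do not depend on $T$, and $T$ is large. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $o(T^{-p})$ for every $p$.

Set
$$\eta=\log^9T\ \text{ in class (L)},\qquad \eta=T^{1/4}\log^3T\ \text{ in class (N)}.$$
Condition (4) gives
$$\frac{n\eta}{\Delta}=\frac{\eta\, n^{7/6}}{\sigma\sqrt T}\to0 .\tag{S1}$$

Along a ray, Eq. (2) reads
$$v_k(t+1)=g(v_k(t))+c_k(t),\qquad c_k(t)=m\,g(v_{k+1}(t))+g(v_{k+2}(t))\pmod 1 .$$
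Let $\mathcal F_k$ be the sigma-field generated by $u(x,0)$, $x\ge k$. The whole drive $c_k(\cdot)$ is $\mathcal F_{k+1}$-measurable. The next lemma adapts a classical argument for permutive cellular automata [18].

**Lemma 1.**

*(a) Given $\mathcal F_{k+1}$, each $v_k(t)$ is uniform. Given also $v_k(t+1)$, the point $v_k(t)$ equals each solution $y$ of $g(y)+c_k(t)=v_k(t+1)\pmod 1$ with probability $1/|g'(y)|$.*

*(b) The variables $v_k(0),c_k(0),c_k(1),\dots$ are independent and uniform.*

*(c) In class (L), the array $\{a_k(t)\}$ is independent and identically distributed.*

*Proof.* (a) Given $\mathcal F_{k+1}$, the point $v_k(0)$ is uniform, and each map $g+c_k(t)$ is deterministic and preserves Lebesgue measure. The second statement is the change-of-variables formula. Since $v_j(t)$ is $\mathcal F_{k+1}$-measurable for $j>k$, this also shows that the initial ensemble is invariant.

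(b) The lattice is symmetric under $x\mapsto-x$. By the mirror image of (a), $v_{k+2}(t)$ is uniform given $\{u(x,0):x\le k+2t+1\}$. These initial values determine $v_k(0)$, $v_{k+1}(t)$, and all $c_k(s)$ with $s<t$. Since $g$ preserves Lebesgue measure, $c_k(t)$ is uniform given the same values.

(c) By (a), $v_k(t)$ lies in a given branch interval with probability equal to its length, conditionally on $\mathcal F_{k+1}$ and $v_k(t+1)$. These data determine all later multipliers on ray $k$ and all multipliers on the rays ahead. ∎

For real $t\ge0$, define
$$S_k(t)=\sum_{0\le r<\lfloor t\rfloor}\big(\log|a_k(r)|-\lambda\big).$$

**Lemma 2.** *On an extended probability space there are independent two-sided Brownian motions $B_k$, of variance $\sigma^2$ per unit time, such that w.o.p.*
$$|S_k(t)-B_k(t)|\le\eta\qquad\text{for all } |k|\le3T',\ 0\le t\le T'.$$

*Proof in class (L).* By Lemma 1(c), the $S_k$ are independent random walks with bounded steps. The Komlós-Major-Tusnády theorem [19] couples each to a Brownian motion so that, over integer times,
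$$\mathbb P\Big(\max_{t\le T'}|S_k(t)-B_k(t)|>C\log T'+s\Big)\le Ce^{-cs}.$$
The Brownian oscillation on all the unit intervals concerned is at most $\log T$ w.o.p. A union bound over $k$ completes the proof.

*Proof in class (N).* We use Gordin's martingale decomposition in its form for time-dependent maps [20]. Fix $k$ and omit it from the notation. Put $w=\log g'-\lambda$ and
$$\mathcal P\varphi(y)=\sum_{g(y')=y\ (\mathrm{mod}\ 1)}\frac{\varphi(y')}{g'(y')},\qquad \mathcal P_t\varphi(y)=\mathcal P\varphi(y-c(t)).$$

*Step 1: loss of memory.* Let $\vartheta=\min g'>1$ and $D=\operatorname{Lip}(w)/(\vartheta-1)$. Let $Q$ be a product of $j$ consecutive operators $\mathcal P_t$.

Take points $y,y'$ at distance $d\le1/2$ on the circle, and pair their $j$-step preimages by following the shorter arc. Paired points are within $\vartheta^{-j}d$ of each other, and the logarithms of their probabilities differ by at most $Dd$. Hence
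$$|Q\varphi(y)-Q\varphi(y')|\le\vartheta^{-j}d\operatorname{Lip}\varphi+(1-e^{-Dd})\operatorname{osc}\varphi .$$
Put $\kappa=e^{-D}$ and $\|\varphi\|=\operatorname{osc}\varphi+\frac{\kappa}{2D}\operatorname{Lip}\varphi$. Then
$$\|Q\varphi\|\le\Big(1-\frac\kappa2\Big)\operatorname{osc}\varphi+\vartheta^{-j}\Big(1+\frac\kappa{2D}\Big)\operatorname{Lip}\varphi .$$
So $Q$ is bounded for every $j$, and contracts by the factor $1-\kappa/2$ for a fixed large $j$, whatever the drive. Since $Qw$ has mean zero, $\sup|Qw|$ decays exponentially in $j$. The functions
$$\psi_0=0,\qquad \psi_{t+1}=\mathcal P_t(w+\psi_t)$$
are therefore bounded uniformly in $t$ and in the drive.

*Step 2: martingale decomposition.* Write
$$w_r=w(v(r)),\qquad p_r=\psi_r(v(r)),\qquad M_r=w_r+p_r-p_{r+1}.$$
By Lemma 1(a), $p_{r+1}=\mathbb E[w_r+p_r\mid\mathcal F_{k+1},v(r+1)]$. Thus the $M_r$ are bounded martingale differences in reversed time, given $\mathcal F_{k+1}$, and
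$$S(t)=\sum_{r<t}M_r+O(1).$$

*Step 3: quadratic variation.* Squaring $w_r+p_r=M_r+p_{r+1}$ and summing gives
$$\sum_{r=t}^{T'-1}(M_r^2-\sigma^2)=\sum_{r=t}^{T'-1}\big(w_r^2-\sigma^2+2w_rp_r\big)-2\sum_{r=t}^{T'-1}M_rp_{r+1}+O(1).$$
The second sum on the right is a martingale in reversed time.

The first sum is a martingale in forward time. Indeed, for $r\ge1$,
$$p_r=\big[\mathcal P(w+\psi_{r-1})\big]\big(g(v(r-1))\big)$$
depends only on $v(0),c(0),\dots,c(r-2)$. By Lemma 1(b), $v(r)=g(v(r-1))+c(r-1)$ is uniform given these variables. For $r=0$, we have $p_0=0$ and $v(0)$ is uniform.

All increments are bounded. By Azuma's inequality, w.o.p.,
$$\max_{t\le T'}\Big|\sum_{r=t}^{T'-1}(M_r^2-\sigma^2)\Big|\le C\sqrt T\log T.\tag{S2}$$

*Step 4: embedding.* We use Skorokhod's embedding [21]. A centered law on $[-C,C]$ is the law of a standard Brownian motion stopped on leaving an independently chosen subinterval of $[-C,C]$. The mean stopping time equals the variance.

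Sample $u(x,0)$ for $x>3T'$, and construct the rays in the order $k=3T',3T'-1,\dots,-3T'$. For ray $k$, take a new standard Brownian motion $W$ and a new uniform point $v(T')$. For $r=T'-1,\dots,0$, do the following.

1. Embed the conditional law of $M_r$, given $\mathcal F_{k+1}$ and $v(r+1)$, in the next stretch of $W$. Call the duration of this stretch $\theta_r$.
2. Sample $v(r)$ from its conditional law given these data and the value of $M_r$.

By Lemma 1(a), this reproduces the law of the trajectory. The Brownian motions used for different rays are independent, because each is independent of everything constructed before it.

The differences $\theta_r-M_r^2$ have conditional mean zero and uniformly exponential conditional tails. Bernstein's martingale inequality and (S2) show that $\Theta(t)=\sum_{r=t}^{T'-1}\theta_r$ satisfies, w.o.p.,
$$\max_{t\le T'}|\Theta(t)-\sigma^2(T'-t)|\le C\sqrt T\log T .$$
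We have $\sum_{r<t}M_r=W(\Theta(0))-W(\Theta(t))$. Define
$$B_k(t)=W(\sigma^2T')-W(\sigma^2(T'-t)),\qquad 0\le t\le T'.$$
The Brownian modulus of continuity gives $|S_k-B_k|\le CT^{1/4}\log^2T$ w.o.p. Take a union bound over $k$, and extend the $B_k$ independently to all other times and rays. ∎

## Supplemental Text B: On interference between paths

In class (L), let $J=\lceil\log^2T\rceil$ and $\ell=J^4$. In class (N), let $\ell=1$. In both cases $\ell\le\eta$.

**Lemma 3.** *W.o.p., for all $|k|\le3T'$ and all integers $r\ge0$ and $r+\ell\le t\le T'$,*
$$\min\{|z_k(t)|,|b_{k-1}(t)|\}\ \ge\ c\,\min_{r\le s<r+\ell}|b_k(s)|\prod_{j=r+\ell}^{t-1}|a_k(j)| .\tag{S3}$$

*Proof.* Solving Eq. (3) on ray $k$ gives
$$z_k(t)=z_k(0)P(-1)+\sum_{s=0}^{t-1}b_k(s)P(s),\qquad P(s)=\prod_{j=s+1}^{t-1}a_k(j).\tag{S4}$$
In class (N), all terms are nonnegative and $b_{k-1}(t)\ge mz_k(t)$, so (S3) is immediate.

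In class (L), fix $k,r,t$ and let $I=[r,r+\ell)$. Condition on the multipliers on the rays ahead of $k$, and on $a_k(j)$ for $j\notin I$. This fixes $b_k(\cdot)$ and
$$\rho:=\min_{s\in I}|b_k(s)|\prod_{j=r+\ell}^{t-1}|a_k(j)| .$$
We may assume $\rho>0$. Let $2c_0$ be the smallest gap between distinct slopes of $g$. We claim that, for every real $y$,
$$\mathbb P\big(|z_k(t)-y|<c_0\rho/2\big)\le2e^{-cJ}.\tag{S5}$$
The last step of its proof is an estimate of Littlewood-Offord type [22].

Divide $I$ into $J$ blocks of length $J^3$, numbered from latest to earliest. Let $s_i$ be the first time in block $i$. Exchanging $a_k(s_i)$ with $a_k(s_i+1)$ changes $P(s_i)$ and leaves every other $P(s)$ unchanged.

Let $\gamma_i\ge\gamma_i'$ be the two values in this pair. Given these unordered pairs and all other multipliers, Lemma 1(c) and (S4) give
$$z_k(t)=\text{const}+\sum_{i=1}^J\zeta_id_i,\qquad d_i=\tfrac12(\gamma_i-\gamma_i')\,b_k(s_i)P(s_i+1),$$
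where the $\zeta_i$ are independent fair signs. Since every $|a_k(j)|>1$, each nonzero $d_i$ satisfies $|d_i|\ge c_0\rho$.

Call block $i$ *good* if $d_i\ne0$ and $|d_i|$ differs by a factor of at least $3$ from every nonzero $|d_j|$ with $j<i$. Reveal the blocks in order. The two values in pair $i$ differ with a fixed probability $p_*>0$.

Given that they differ, and given the pair and the blocks already revealed, $\log|d_i|$ is a constant plus a sum of $J^3-2$ independent copies of $\log|a_k(0)|$. By the Berry-Esseen theorem, it lies in a prescribed interval of length $2\log3$ with probability at most $CJ^{-3/2}$. There are fewer than $J$ intervals to avoid. So block $i$ is good with conditional probability at least
$$p_*(1-CJ^{-1/2})\ge p_*/2 .$$
Except with probability $e^{-cJ}$, there are therefore at least $p_*J/4$ good blocks.

Goodness does not depend on the signs $\zeta_i$. Fix the signs of the blocks that are not good. Consider two distinct choices of the remaining signs, and let $|d|$ be the largest coefficient at which they differ. The two values of $z_k(t)$ differ by at least
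$$2|d|\Big(1-\frac13-\frac19-\cdots\Big)=|d|\ge c_0\rho .$$
At most one choice therefore satisfies $|z_k(t)-y|<c_0\rho/2$. It has probability at most $2^{-p_*J/4}$, which proves (S5).

Apply (S5) with $y=0$ and with
$$y=-\frac{a_{k+1}(t)z_{k+1}(t)}{m\,a_k(t)},$$
which is fixed by the conditioning. For the second choice, $b_{k-1}(t)=m\,a_k(t)(z_k(t)-y)$. A union bound over the $O(T^3)$ triples $(k,r,t)$ gives (S3). ∎

For $k'\ge k$ and $s\le t$, define the Brownian last passage value
$$G(k',s;k,t)=\max_{s=t_{-1}\le t_0\le\dots\le t_{k'-k}=t}\ \sum_{i=0}^{k'-k}\big[B_{k'-i}(t_i)-B_{k'-i}(t_{i-1})\big].$$

**Lemma 4.** *On the events of Lemmas 2 and 3, the following hold for $|k|\le T'$ and $1\le t\le T'$.*

*(a)*
$$\log|z_k(t)|\le\lambda t+\max_{k\le k'\le k+2t}\big\{\log|z_{k'}(0)|+G(k',0;k,t)+C\eta\,(k'-k+1)\big\}.$$

*(b) Let $N=k_0-k\ge1$ with $N\ell\le t$. Suppose that $|z_j(0)|\le e^{-\mu/2}|z_{k_0}(0)|$ for all $j>k_0$. Put*
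$$\tilde G=\max_{0=s_0\le\dots\le s_N=t-N\ell}\ \sum_{i=1}^N\big[B_{k_0-i}(s_i+i\ell)-B_{k_0-i}(s_{i-1}+i\ell)\big].$$
*Then*
$$\log|z_k(t)|\ge\log|z_{k_0}(0)|+\lambda t+\tilde G-CN\eta,\qquad \tilde G\le G(k_0,0;k,t)+CN\eta .$$

*Proof.* (a) Expand Eq. (3) as a sum over paths. A path from ray $k'$ to ray $k$ is determined by the times at which it crosses the $k'-k$ gaps between rays. So there are at most $t^{k'-k}$ such paths.

The coupling factors of a path contribute at most $\max(1,m)^{k'-k}$. By Lemma 2, the logarithm of the modulus of its product of multipliers is at most
$$\lambda t+G(k',0;k,t)+2\eta(k'-k+1).$$
There are $2t+1$ starting rays, and $\log T\le\eta$. The triangle inequality gives (a).

(b) We first bound $b_{k_0-1}(s)$ for $0\le s<\ell$. By linearity, $z_{k_0}(0)$ contributes a single term, of modulus at least $m|z_{k_0}(0)|$. The initial values ahead of $k_0$ contribute at most $C^\ell e^{-\mu/2}|z_{k_0}(0)|$. Since $\mu\ge\sigma T^{1/4}\gg\ell$,
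$$\min_{0\le s<\ell}|b_{k_0-1}(s)|\ge\tfrac m2|z_{k_0}(0)| .$$

Take integers $0=s_0\le\dots\le s_N=t-N\ell$. Put $r_i=s_i+i\ell$ and
$$\beta_i=\min_{r_{i-1}\le s<r_{i-1}+\ell}|b_{k_0-i}(s)| .$$
For $i<N$, apply (S3) on ray $k_0-i$, with $r=r_{i-1}$, at each time in $[r_i,r_i+\ell)$. Since all multipliers exceed one in modulus,
$$\beta_{i+1}\ge c\,\beta_i\prod_{j=r_{i-1}+\ell}^{r_i-1}|a_{k_0-i}(j)| .$$
For $i=N$, the same inequality holds with $|z_k(t)|$ on the left. Multiplying these inequalities gives
$$\log|z_k(t)|\ge\log|z_{k_0}(0)|+\lambda(t-N\ell)-CN+\sum_{i=1}^N\big[S_{k_0-i}(s_i+i\ell)-S_{k_0-i}(s_{i-1}+i\ell)\big].$$
The walks $S_k$ are step functions, so this holds for real $s_i$ as well. Maximizing and applying Lemma 2 proves the first inequality.

For the second, extend each segment in $\tilde G$ backward by $\ell$ time units. This produces a path admissible for $G(k_0,0;k,t)$, which spends no time on ray $k_0$. By Lemma 2, each of the $N$ added increments has modulus at most $C\ell+2\eta$. ∎

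## Supplemental Text C: On Brownian last passage percolation

Define
$$\hat G(k',s;k,t)=\frac{G(k',s;k,t)-\sigma^2(t-s)/\mu-\mu(k'-k)}{\Delta}.$$
The centering is additive, so $\hat G$, like $G$, is superadditive under concatenation of paths. We use two known results.

**Landscape limit** ([5], Theorem 1.5). Write $(x,s)_n=(s+2xn^{-1/3},-\lfloor sn\rfloor)$ for a pair (time, ray). Last passage percolation across standard Brownian motions can be coupled with $\mathcal L$ so that the value from $(x,s)_n$ to $(y,t)_n$ equals
$$2(t-s)\sqrt n+2(y-x)n^{1/6}+n^{-1/6}\big[\mathcal L(x,s;y,t)+o(1)\big].$$
The error tends to zero in probability, uniformly on compact subsets of $\{s<t\}$. The landscape is continuous, and it decays parabolically in $y-x$ up to logarithmic corrections [5]. In particular, $q(X,\tau)$ in Eq. (7) is almost surely finite.

After Brownian scaling by $T$, the limit theorem reads
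$$\hat G(k',s;k,t)=\mathcal L\Big(\frac{k'+ns/T}{\xi},-\frac{k'}n;\ \frac{k+nt/T}{\xi},-\frac kn\Big)+o(1),\tag{S6}$$
with the same uniformity. For each $T$, we combine this coupling with that of Lemma 2 by conditioning on the Brownian motions.

**Upper tail.** The last passage value across $N$ rays in time $t$ has the law of $\sigma\sqrt t\,\Lambda_N$, where $\Lambda_N$ is the largest eigenvalue of an $N\times N$ GUE matrix with spectral edge $2\sqrt N$ [23]. Moreover,
$$\mathbb P\big(\Lambda_N\ge2\sqrt N+sN^{-1/6}\big)\le Ce^{-cs^{3/2}},\qquad s\ge0.\tag{S7}$$
This is proved in [24] for $s\le N^{2/3}$, and follows from Gaussian concentration for larger $s$.

From now on, fix $(X,\tau)$ and set
$$t=\lfloor\tau T\rfloor,\qquad k=-\lfloor\tau n\rfloor+\lfloor\xi X\rfloor .$$
By (S6) and continuity, $\hat G(k',0;k,t)-\mathcal L(k'/\xi,0;X,\tau)\to0$ in probability, uniformly for bounded $k'/\xi$. The next lemma excludes distant starting points. It uses a standard extension of paths to a common endpoint, as in [25].

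**Lemma 5.** *For every $K>0$,*
$$\lim_{R\to\infty}\limsup_{T\to\infty}\mathbb P\big(\exists\,k'\ge k:\ |k'|\ge R\xi,\ \ \hat G(k',0;k,t)\ge-K|k'|/\xi\big)=0 .$$

*Proof.* For $j\in\mathbb Z$, let $E_j$ be the event that some $k'\ge k$ in $[j\xi,(j+1)\xi)$ satisfies $\hat G(k',0;k,t)\ge-K(|j|+1)$. It suffices to bound $\sum_{|j|\ge R-1}\mathbb P(E_j)$. We consider only windows that contain some $k'\ge k$.

Put $k_j=\lfloor j\xi\rfloor+n$. By translation invariance and (S6), there is a constant $C_0$ such that
$$\mathbb P\big(\hat G(k_j,-T;k',0)\ge-C_0\big)\ge\tfrac12$$
for all $j$ and all $k'$ in the $j$th window. These variables use only negative times, whereas $E_j$ uses only positive times. Choosing the first $k'$ that realizes $E_j$, and using superadditivity, we obtain
$$\mathbb P(E_j)\le2\,\mathbb P\big(\hat G(k_j,-T;k,t)\ge-K(|j|+1)-C_0\big).$$

Let $N=k_j-k+1$ and $n'=n(t+T)/T$. Then $N\ge n/2$ and $N-n'=(j-X)\xi+O(1)$. Also
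$$\hat G(k_j,-T;k,t)\overset d=n^{-1/3}\big[\sqrt{n'}(\Lambda_N-2\sqrt N)+1\big]-D_j,$$
where, for $|j|\ge2|X|+2$,
$$D_j=n^{-1/3}\big(\sqrt N-\sqrt{n'}\big)^2\ge\frac{n^{-1/3}(N-n')^2}{2(N+n')}\ge c\min\{j^2,\ |j|n^{1/3}\}.$$
For large $R$ and $T$, this gives $D_j\ge K(|j|+1)+C_0+1+|j|$ for all $|j|\ge R-1$.

Since $n^{-1/3}\sqrt{n'}\le CN^{1/6}$, the bound (S7) yields $\mathbb P(E_j)\le Ce^{-c|j|^{3/2}}$. Summing over $j$ proves the lemma. ∎

## Supplemental Text D: Proofs of the theorems

**Proof of Theorem 1.** We show that $q_T(X,\tau)-q(X,\tau)\to0$ in probability under the above coupling. The coupling does not depend on the observation point or on the initial perturbation, so joint convergence follows. Write $o_P(1)$ for a quantity that tends to zero in probability. Note that
$$\Delta\,q_T(X,\tau)=\log|z_k(t)|+\mu k-v_\infty t .$$

*Upper bound.* We have $k'-k+1\le Cn(1+|k'|/\xi)$. Lemma 4(a) and (S1) give, w.o.p.,
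$$q_T(X,\tau)\le\max_{k'\ge k}\Big\{q_T^0(k'/\xi)+\hat G(k',0;k,t)+o(1)\,(1+|k'|/\xi)\Big\}.$$
Apply Lemma 5 with $K=2C+3$, where $C$ is the constant in (I1). All terms with $|k'|\ge R\xi$ are then at most $-R$, with probability tending to one as $T\to\infty$ and then $R\to\infty$.

For fixed $R$, the remaining terms are at most $q(X,\tau)+o_P(1)$. This follows from (S6), compactness, and the first part of (I2). Since $q(X,\tau)$ is finite, letting $R\to\infty$ gives
$$q_T(X,\tau)\le q(X,\tau)+o_P(1).$$

*Lower bound.* Fix $Y$ with $q^0(Y)>-\infty$. By (I2), choose integers $k_1$ with $k_1/\xi\to Y$ and $q_T^0(k_1/\xi)\to q^0(Y)$.

Let $k_0$ maximize $|z_j(0)|e^{\mu j/2}$ over $j\ge k_1$. The maximum exists by (I1), and $k_0$ satisfies the hypothesis on the initial values in Lemma 4(b). Furthermore,
$$\frac{k_0-k_1}{2n^{1/3}}\le q_T^0(k_0/\xi)-q_T^0(k_1/\xi)\le C\Big(1+\frac{k_0-k_1}{\xi}\Big).$$
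Hence $k_0-k_1=O(n^{1/3})$. It follows that $k_0/\xi\to Y$, that $q_T^0(k_0/\xi)\ge q^0(Y)-o(1)$, and that $N=k_0-k\sim\tau n$.

Define
$$U_T=\frac{\tilde G-\sigma^2t/\mu-\mu N}{\Delta},\qquad V_T=\hat G(k_0,0;k,t).$$
Lemma 4(b) and (S1) give, w.o.p.,
$$q_T(X,\tau)\ge q^0(Y)+U_T-o(1),\qquad U_T\le V_T+o(1).\tag{S8}$$
By (S6), $V_T=\mathcal L(Y,0;X,\tau)+o_P(1)$.

The time-shifted Brownian motions in $\tilde G$ are again independent Brownian motions. Therefore
$$U_T\overset d=\hat G(k_0-1,0;k,t-N\ell)-\frac{\mu+\sigma^2N\ell/\mu}{\Delta}.$$
By (4), the last term tends to zero, and so does $nN\ell/(T\xi)$. Thus (S6) shows that $U_T$ and $V_T$ have the same limit law.

Consequently $\mathbb E[\arctan V_T-\arctan U_T]\to0$. By (S8), the negative part of the integrand tends to zero in mean, so the whole integrand does. Both sequences are tight, and hence $V_T-U_T\to0$ in probability. We conclude that
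$$q_T(X,\tau)\ge q^0(Y)+\mathcal L(Y,0;X,\tau)-o_P(1).$$

Finally, choose a countable set of points $Y$ such that the pairs $(Y,q^0(Y))$ are dense in the finite part of the graph of $q^0$. Since $\mathcal L$ is continuous, the supremum in Eq. (7) may be restricted to this set. Applying the last inequality to increasing finite subsets gives $q_T(X,\tau)\ge q(X,\tau)-o_P(1)$. ∎

**Proof of Theorem 2.** Set
$$a_k(t)=f'(u(k,t)),\qquad z_k(t)=(1-\epsilon)^{-t}e^{-\mu k}\,\delta u(k,t).$$
The linearization of Eq. (10) becomes Eq. (3) with $b_k=a_{k+1}z_{k+1}$. Since $\mu\ge\sigma T^{1/4}$, we have $\epsilon T^2\to0$. In particular,
$$h(k,t)=\log|z_k(t)|+\mu k+o(1)$$
uniformly for $t\le T'$.

Given $\mathcal F_{k+1}$, site $k$ evolves by $u\mapsto(1-\epsilon)f(u)+c(t)$, with a known drive $c(t)\in[0,\epsilon]$. If $u$ is uniform, then $f'(u)$ and the next value are independent. The next value is uniform on an interval of length $1-\epsilon$, so its law is within total variation distance $\epsilon$ of the uniform law on $[0,1]$.

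By induction on time, the conditional law of $(a_k(t))_{t\le T'}$ is within $O(\epsilon T)$ of the independent law. Proceeding from right to left, we can therefore couple the multipliers on the $O(T)$ relevant sites to an independent, identically distributed array. The two arrays agree except with probability $O(\epsilon T^2)\to0$.

In class (L), the proof of Theorem 1 used the dynamics only through this independence and Eq. (3). It remains valid with $m=1$ and without the term $a_{k+2}z_{k+2}$. The only change is that the second value of $y$ in Lemma 3 becomes zero. ∎
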